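\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\begin{document}

\title{The inverse spectral problem for the Geng--Xue equation,\\ one peakon at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
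  We give a short proof of the theorem of Lundmark and Szmigielski that the
  spectral map for positive interlacing peakons of the Geng--Xue equation is a
  bijection, with an explicit inverse. Removing the rightmost peakon performs one
  step of Stieltjes's continued fraction algorithm on one Weyl function, and
  multiplies the residues of the other by positive numbers. This gives the
  positivity and simplicity of the spectra, the positivity of the residues, and
  the bijectivity, all by induction. The explicit formulas follow from the
  behaviour of a Loewner determinant under a M\"obius transformation.
  Oscillatory matrices, Hermite--Pad\'e approximation and biorthogonal
  polynomials are not used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the inverse spectral problem behind the peakon solutions of
the integrable system of Geng and Xue \cite{GX},
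\begin{equation}
  \label{eq:GX}
  \begin{gathered}
    m_t + (m_x u + 3 m u_x) v = 0, \qquad n_t + (n_x v + 3 n v_x) u = 0, \\
    m = u - u_{xx}, \qquad n = v - v_{xx}.
  \end{gathered}
\end{equation}
The system has two Lax pairs. The spatial part of the first is
\begin{equation}
  \label{eq:lax}
  \partial_x \Psi =
  \begin{pmatrix} 0 & \zeta n & 1 \\ 0 & 0 & \zeta m \\ 1 & 0 & 0 \end{pmatrix} \Psi,
\end{equation}
and in the second one $m$ and $n$ change places. For a positive
\emph{interlacing} configuration of peakons, $m$ and $n$ are the measures
\begin{equation}
  \label{eq:mn}
  m = 2 \sum_{a=1}^K m_{2a-1} \, \delta_{x_{2a-1}}, \qquad
  n = 2 \sum_{a=1}^K n_{2a} \, \delta_{x_{2a}},
\end{equation}
with $x_1 < \dots < x_{2K}$ and positive weights. The problem is to recover
these $4K$ numbers from $4K$ spectral quantities.

Some background will help to place the result. Peakons were introduced by
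Camassa and Holm \cite{CH}. Beals, Sattinger and Szmigielski \cite{BSS} computed
them using the inverse problem for a string of point masses, which Krein had
solved by means of the continued fractions of Stieltjes
\cite{St}, \cite[Supplement~II]{GK}. For the Degasperis--Procesi and Novikov
equations the spectral problems are of third order and not selfadjoint. There
the continued fraction was replaced by a simultaneous approximation problem
\cite{LS-DP,HLS}, which led to the Cauchy biorthogonal polynomials of Bertola,
Gekhtman and Szmigielski \cite{BGS}. Mohajer's treatment of the
Degasperis--Procesi case directly on the real line \cite{Mo} also rests on such an
approximation problem.

The problem for \eqref{eq:mn} was solved by Lundmark and Szmigielski
\cite[Theorem~4.8 and Corollary~4.5]{LS}. They showed that the eigenvalues are
positive and simple, that the residues are positive, that for $K \ge 2$ all such
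data come from exactly one configuration, and that this configuration is given by
closed formulas. Their proof uses oscillatory matrices for the eigenvalues, a
perturbation argument for the residues, and a Hermite--Pad\'e problem with a series
of determinant identities for the formulas. Surjectivity requires two further
symmetric polynomial identities, which show that the reconstructed positions are
in the right order. The later papers \cite{LS-dyn,SL} and the survey
\cite{LS-view} rely on this solution, and we know of no other proof.

We will prove the whole theorem by induction on the number of peakons. The main
observation is that the ordinary continued fraction step is enough, provided that
the two Lax pairs are followed together and exchange roles at each site. This is
expressed by the pair of formulas \eqref{eq:step}, which can be inverted by
inspection. The ordering of the positions is then automatic, since the last gap
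is a positive multiple of the constant term of a Weyl function. The closed
formulas come from a single transformation law, Lemma~\ref{lem:law}.

Several ingredients are borrowed. The formulation of the problem, the variables
$q_k$ and $w_k$, the sums $\J_{nm}^{rs}$, the bilinear identity \eqref{eq:bilinear}
and the use of reflection symmetry all come from \cite{LS}.
Lemma~\ref{lem:stieltjes} is the classical step of Stieltjes, and the two
properties of Loewner matrices used in Appendix~\ref{app:det} are also classical
(see \cite{Lo,Do} for that theory). We prove everything that we need, apart from
the Cauchy--Binet formula and Cauchy's determinant.

The main theorem is Theorem~\ref{thm:main}. It is illustrated in
Example~\ref{ex:K2}, and the exceptional case $K=1$ is settled in
Section~\ref{sec:K1}. The notation is listed in Appendix~\ref{app:notation}.

\section{Forward spectral problem}
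\label{sec:forward}

\subsection{Transition matrices}

We use the definitions of \cite{LS}, where \eqref{eq:lax} is moved to the
interval $-1<y<1$ by putting $y = \tanh x$ and $\lambda = -\zeta^2$. The first
spectral problem is
\begin{equation}
  \label{eq:ode}
  \phi_1' = h \phi_2, \quad \phi_2' = g \phi_3, \quad \phi_3' = -\lambda \phi_1,
  \qquad \phi_2(-1) = \phi_3(-1) = \phi_3(1) = 0.
\end{equation}
Here $g = \sum g_a \delta_{y_{2a-1}}$ and $h = \sum h_a \delta_{y_{2a}}$, with
\[
  y_k = \tanh x_k, \qquad g_a = 2 m_{2a-1} \cosh x_{2a-1}, \qquad h_a = 2 n_{2a} \cosh x_{2a}.
\]
The \emph{twin} problem has $g$ and $h$ interchanged. Let $e_{ij}$ be the
$3 \times 3$ matrix units, and put $L_k = \one - \lambda (y_{k+1} - y_k) e_{31}$,
where $y_0 = -1$ and $y_{2K+1} = 1$. The transition matrix, which takes
$\Phi = (\phi_1,\phi_2,\phi_3)^T$ from $y=-1$ to $y=1$, is
\begin{equation}
  \label{eq:S}
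  S(\lambda) = L_{2K} (\one + h_K e_{12}) L_{2K-1} (\one + g_K e_{23}) \dotsm
  (\one + h_1 e_{12}) L_1 (\one + g_1 e_{23}) L_0 .
\end{equation}
Its twin $\tw S(\lambda)$ is the same product with $e_{12}$ and $e_{23}$
interchanged. The eigenvalues of the two problems are the zeros of $S_{31}$ and
$\tw S_{31}$. The Weyl functions and the adjoint Weyl functions are
\[
  W = -\frac{S_{21}}{S_{31}}, \qquad
  \tw W = -\frac{\tw S_{21}}{\tw S_{31}}, \qquad
  W^* = -\frac{S_{32}}{S_{31}}, \qquad
  \tw W^* = -\frac{\tw S_{32}}{\tw S_{31}}.
\]
The \emph{spectral data} are the numbers $\lambda_i$, $a_i$, $\mu_j$, $b_j$,
$b_\infty$, $b_\infty^*$ in
\begin{equation}
  \label{eq:data}
  W = \sum_{i=1}^K \frac{a_i}{\lambda - \lambda_i}, \qquad
  \tw W = -b_\infty + \sum_{j=1}^{K-1} \frac{b_j}{\lambda - \mu_j}, \qquad
  \tw W^*(\infty) = -b_\infty^* .
\end{equation}
That the Weyl functions have this form is part of what we will prove.

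\subsection{A joint recursion for the two problems}

Put $z = -\lambda$, and describe the configuration by the positive numbers
\begin{equation}
  \label{eq:qw}
  q_k = \tfrac12 e^{2 x_k}, \qquad
  w_k = \begin{cases} 2 m_k e^{-x_k}, & k \text{ odd}, \\ 2 n_k e^{-x_k}, & k \text{ even}. \end{cases}
\end{equation}
Let $q_0 = 0$ and $\ell_k = q_k - q_{k-1} > 0$. Then $q_k$ is the value at $y_k$
of $q = \frac{1+y}{2(1-y)}$, and $w_k$ is $1-y_k$ times the weight of $g$ or $h$ at
$y_k$. For a solution $\Phi$ of either differential equation, with $z \ne 0$, set
\[
  U = \frac{\phi_3}{2z(1-y)}, \qquad
  A = \frac{\phi_3 + z(1-y) \phi_1}{2z}, \qquad
  B = \frac{\phi_2}{2z}.
\]
Between the sites, $A$ and $B$ are constant and $dU/dq = A$, since
$dq/dy = (1-y)^{-2}$. At site $k$ exactly one of them jumps. If the site acts
through $e_{12}$, then $A$ increases by $z w_k B$. If it acts through $e_{23}$,
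then $B$ increases by $w_k U$. The two kinds of jump alternate, and at each site
the two problems have jumps of opposite kinds.

Start both problems with $\Phi(-1) = (1,0,0)^T$, that is, with
$(U,A,B) = (0,1,0)$ at $q=0$. Let $(U_k,A_k,B_k)$ be the values just to the right
of site $k$ \emph{in the problem where $A$ jumps at that site}, and let
$(\tw U_k, \tw A_k, \tw B_k)$ be the values in the other problem. Both triples
are $(0,1,0)$ for $k=0$, and
\begin{equation}
  \label{eq:rec}
  \begin{aligned}
    U_k &= \tw U_{k-1} + \ell_k \tw A_{k-1}, \qquad & \tw U_k &= U_{k-1} + \ell_k A_{k-1}, \\
    A_k &= \tw A_{k-1} + z w_k \tw B_{k-1}, & \tw A_k &= A_{k-1}, \\
    B_k &= \tw B_{k-1}, & \tw B_k &= B_{k-1} + w_k \tw U_k .
  \end{aligned}
\end{equation}
At site $2K$ it is the first problem in which $A$ jumps. Evaluation at $y=1$
therefore gives
\begin{equation}
  \label{eq:S-AB}
  (S_{31}, S_{21}, \tw S_{31}, \tw S_{21}) = 2z \, (A_{2K}, B_{2K}, \tw A_{2K}, \tw B_{2K}).
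\end{equation}

The recursion makes sense for any number $N \ge 2$ of sites, even or odd. With
$c = w_1 q_1$, its first two steps give
\begin{equation}
  \label{eq:base}
  (U_2, A_2, B_2) = (q_2, \, 1 + z w_2 c, \, c), \qquad
  (\tw U_2, \tw A_2, \tw B_2) = (q_2, \, 1, \, w_2 q_2).
\end{equation}
From here on, the first peakon enters only through $c$. We call
\[
  (c; q_2, \dots, q_N; w_2, \dots, w_N), \qquad
  c > 0, \quad 0 < q_2 < \dots < q_N, \quad w_k > 0,
\]
a \emph{reduced configuration}, and denote the set of these by $\mathcal{C}_N$.

\begin{lemma}
  \label{lem:poly}
  The polynomials in \eqref{eq:rec} have nonnegative coefficients, and
  $A_k(0) = \tw A_k(0) = 1$, $U_k(0) = \tw U_k(0) = q_k$. For $k \ge 2$, the
  degree of $A_k$ is $\fl{k/2}$, that of $U_k$ and $B_k$ is $\fl{k/2} - 1$, and that
  of $\tw U_k$, $\tw A_k$, $\tw B_k$ is $\fl{(k-1)/2}$. Moreover,
  \begin{equation}
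    \label{eq:bilinear}
    U_k(z) \tw A_k(-z) - A_k(z) \tw U_k(-z) + z B_k(z) \tw B_k(-z) = 0.
  \end{equation}
\end{lemma}

\begin{proof}
  The first two sentences follow by induction from \eqref{eq:rec} and
  \eqref{eq:base}; leading terms cannot cancel, as all coefficients are
  nonnegative. Call the left-hand side of \eqref{eq:bilinear} $\Omega_k(z)$, and
  substitute \eqref{eq:rec}. The terms $\pm z w_k \tw B_{k-1}(z) \tw U_k(-z)$
  cancel, and so do the terms $\pm \ell_k \tw A_{k-1}(z) A_{k-1}(-z)$. What is
  left is $\Omega_k(z) = -\Omega_{k-1}(-z)$, and $\Omega_0 = 0$.
\end{proof}

\subsection{Weyl functions and spectral measures}

Let $F_N = B_N / A_N$ and $G_N = \tw B_N / \tw A_N$. By \eqref{eq:S-AB},
\begin{equation}
  \label{eq:WF}
  W(\lambda) = -F_{2K}(-\lambda), \qquad \tw W(\lambda) = -G_{2K}(-\lambda).
\end{equation}

\begin{definition}
  Write $\R_+ = (0,\infty)$. Let $\Sigma_p$ be the set of functions
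  $\int d\gamma(\xi)/(z+\xi)$, where $\gamma$ is a positive measure consisting of
  exactly $p$ atoms in $\R_+$; thus $\Sigma_0 = \{0\}$. Let $\Sigma_p^+$ consist of
  these functions plus a positive constant, and put
  \[
    \mathcal{W}_N = \Sigma_{\fl{N/2}} \times \Sigma^+_{\fl{(N-1)/2}}.
  \]
  We identify $(F,G) \in \mathcal{W}_N$ with the data $(\alpha,\beta,b_\infty)$ in
  \[
    F(z) = \int \frac{d\alpha(\xi)}{z+\xi}, \qquad
    G(z) = b_\infty + \int \frac{d\beta(\xi)}{z+\xi},
  \]
  and write $\alpha = \sum a_i \delta_{\lambda_i}$,
  $\beta = \sum b_j \delta_{\mu_j}$ and $\alpha_0 = \sum a_i$. For $N=2K$ this
  agrees with \eqref{eq:data}.
\end{definition}

\begin{lemma}[Stieltjes]
  \label{lem:stieltjes}
  For $p \ge 1$, the map $(G,w) \mapsto F = G/(1 + wzG)$ is a bijection from
  $\Sigma_{p-1}^+ \times \R_+$ onto $\Sigma_p$. If $\alpha$ is the measure of $F$,
  then $w = 1/\alpha_0$.
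\end{lemma}

\begin{proof}
  Let $G \in \Sigma_{p-1}^+$. The poles of $G$ cut the real line into $p$
  intervals. On each of them $zG(z)$ has positive derivative and runs from
  $-\infty$ to $+\infty$, and it is nonnegative for $z \ge 0$. So $1 + wzG$ has $p$
  simple negative zeros, and at each of them $G = -1/(wz) > 0$. These are simple
  poles of $F$ with positive residues. Since $F$ is a quotient of polynomials of
  degrees $p-1$ and $p$, it belongs to $\Sigma_p$. Also
  $\alpha_0 = \lim_{z \to \infty} zF = 1/w$, so $F$ determines $w$, and then
  $G = F/(1 - wzF)$.

  Conversely, given $F \in \Sigma_p$, put $w = 1/\alpha_0$ and
  \begin{equation}
    \label{eq:theta}
    \theta(z) = 1 - wzF(z) = \frac{1}{\alpha_0} \int \frac{\xi \, d\alpha(\xi)}{z+\xi}.
  \end{equation}
  Between any two consecutive poles $\theta$ has a zero. There the derivative of
  $\theta$ is negative, and $F = 1/(wz) < 0$. Hence $G = F/\theta$ has $p-1$ simple
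  negative poles with positive residues. It is a quotient of two polynomials of
  degree $p-1$, and $G(\infty) > 0$. Thus $G \in \Sigma_{p-1}^+$, and
  $G/(1+wzG) = F$.
\end{proof}

The next theorem describes the effect of adding a peakon on the right.

\begin{theorem}
  \label{thm:forward}
  For $N \ge 2$ we have $(F_N,G_N) \in \mathcal{W}_N$. The zeros of $A_N$ and
  $\tw A_N$ are simple, and are exactly the poles of $F_N$ and $G_N$, respectively.
  If $\alpha$ is the measure of $F_N$, then
  \begin{equation}
    \label{eq:last}
    w_N = \frac{1}{\alpha_0}, \qquad q_N = \int G_N \, d\alpha .
  \end{equation}
  If a further site is added, with $w = w_{N+1}$ and $\ell = \ell_{N+1}$, then
  \begin{equation}
    \label{eq:step}
    F_{N+1} = \frac{G_N}{1 + wz G_N}, \qquad
    G_{N+1}(z) = w \ell + \int \frac{1 + w \xi \, G_N(\xi)}{z+\xi} \, d\alpha(\xi).
  \end{equation}
\end{theorem}

\begin{proof}
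  By \eqref{eq:base}, the pair $(F_2,G_2)$ lies in $\mathcal{W}_2$, with
  \begin{equation}
    \label{eq:N2}
    \lambda_1 = \frac{1}{c w_2}, \qquad a_1 = \frac{1}{w_2}, \qquad b_\infty = w_2 q_2 .
  \end{equation}
  Suppose that $(F_N,G_N) \in \mathcal{W}_N$ and $w_N = 1/\alpha_0$. Then $F_N$ has
  $\deg A_N$ distinct poles and $G_N$ has $\deg \tw A_N$ distinct poles, which proves
  the claim about zeros. At $z = -\lambda_i$, the identity \eqref{eq:bilinear} says
  that $U_N(-\lambda_i) = \lambda_i G_N(\lambda_i) B_N(-\lambda_i)$. So $U_N/A_N$
  has residue $\lambda_i G_N(\lambda_i) a_i$ there. As it vanishes at infinity,
  \[
    \frac{U_N(z)}{A_N(z)} = \int \frac{\xi \, G_N(\xi)}{z+\xi} \, d\alpha(\xi).
  \]
  Putting $z=0$ gives the formula for $q_N$. From \eqref{eq:rec} we read off the
  first formula in \eqref{eq:step}, and also $G_{N+1} = F_N + w(\ell + U_N/A_N)$,
  which is the second one. Since $G_N > 0$ on $\R_+$, we get
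  $G_{N+1} \in \Sigma^+_{\fl{N/2}}$. By Lemma~\ref{lem:stieltjes},
  $F_{N+1} \in \Sigma_{\fl{(N+1)/2}}$ and its measure has total mass $1/w$. This
  completes the induction.
\end{proof}

\subsection{Symmetry}
\label{sec:symmetry}

Let $N=2K$. The \emph{mirror image} of a configuration is obtained by the
reflection $x \mapsto -x$ together with the interchange of $m$ and $n$. It is
again of the form \eqref{eq:mn}.

\begin{proposition}
  \label{prop:mirror}
  The Weyl functions of the mirror image are $W^*$ and $\tw W^*$. For $K \ge 2$,
  \begin{equation}
    \label{eq:bstar}
    b_\infty^* = \tfrac12 \, (w_1 - c/q_2).
  \end{equation}
\end{proposition}

\begin{proof}
  Flipping matrices across the antidiagonal reverses products, fixes each $L_k$,
  and interchanges $e_{12}$ and $e_{23}$. By \eqref{eq:S}, it turns $S$ and $\tw S$
  into the transition matrices of the mirror image. It also keeps the $(3,1)$
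  entry in place and moves the $(3,2)$ entry to position $(2,1)$. This proves the
  first claim, and shows that $b_\infty^*$ is the $b_\infty$ of the mirror image.
  For $K \ge 2$, \eqref{eq:step} gives $b_\infty = w_{2K} (q_{2K} - q_{2K-1})$. Hence
  $b_\infty^* = m_1 e^{x_1} (e^{-2x_1} - e^{-2x_2}) = \frac12 w_1 (1 - q_1/q_2)$.
\end{proof}

\section{The inverse spectral problem}
\label{sec:inverse}

We first show that the two Weyl functions correspond exactly to the reduced
configuration, and then compute this correspondence. The one remaining parameter
is supplied by \eqref{eq:bstar}.

\subsection{Removing the last peakon}

\begin{theorem}
  \label{thm:reduced}
  For every $N \ge 2$, the map which sends a reduced configuration to $(F_N,G_N)$
  is a bijection from $\mathcal{C}_N$ onto $\mathcal{W}_N$.
\end{theorem}

\begin{proof}
  For $N=2$ this is clear from \eqref{eq:N2}. For $N \ge 3$, an element of
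  $\mathcal{C}_N$ is an element of $\mathcal{C}_{N-1}$ together with an arbitrary
  pair $(w,\ell) = (w_N,\ell_N) \in \R_+^2$. By induction, it is enough to show that
  each $(F,G) \in \mathcal{W}_N$ arises through \eqref{eq:step} from exactly one
  $(\wh F, \wh G) \in \mathcal{W}_{N-1}$ and $(w,\ell) \in \R_+^2$. Denote the data
  of the two pairs by $(\alpha,\beta,b_\infty)$ and
  $(\wh\alpha, \wh\beta, \wh b_\infty)$.

  By Lemma~\ref{lem:stieltjes}, the first equation in \eqref{eq:step} holds for
  exactly one $w>0$ and $\wh G \in \Sigma^+_{\fl{(N-2)/2}}$. With $\theta$ as in
  \eqref{eq:theta}, they satisfy
  \begin{equation}
    \label{eq:strip1}
    F = \theta \, \wh G, \qquad \theta = \frac{1}{1 + wz \wh G}.
  \end{equation}
  The second equation in \eqref{eq:step} then holds if and only if
  \begin{equation}
    \label{eq:strip2}
    \ell = b_\infty / w, \qquad d\wh\alpha = \theta \, d\beta .
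  \end{equation}
  Since $\theta > 0$ on $\R_+$, this defines a unique $\ell > 0$ and a unique
  $\wh F \in \Sigma_{\fl{(N-1)/2}}$.
\end{proof}

\subsection{Recovery formulas}

Let $\Delta(\xi) = \prod_{i<j} (\xi_i - \xi_j)$, and write $\lambda_I$ for the tuple
$(\lambda_i)_{i \in I}$. For integers $n, m \ge 0$ and $r$, $s$, define
\begin{equation}
  \label{eq:J}
  \J_{nm}^{rs} = \sum_{|I|=n} \, \sum_{|J|=m}
  \frac{\Delta(\lambda_I)^2 \, \Delta(\mu_J)^2}{\prod_{i \in I, \, j \in J} (\lambda_i + \mu_j)}
  \prod_{i \in I} \lambda_i^r a_i \prod_{j \in J} \mu_j^s b_j ,
\end{equation}
where $I$ and $J$ run over sets of atoms of $\alpha$ and $\beta$, and empty
products are~$1$. A hat will mean that $(\alpha,\beta)$ is replaced by the pair
$(\wh\alpha,\wh\beta)$ from the last proof. When a peakon is removed, these sums
change in a very simple way.

\begin{lemma}
  \label{lem:law}
  Let $N \ge 3$ and $\kappa = 1/(w \wh b_\infty)$. If $r \le 1$ and the number
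  $\nu = 2n - m + r - 1$ is positive, then
  \begin{equation}
    \label{eq:law}
    \J_{nm}^{rs} = \wh b_\infty \, \kappa^\nu \, \wh\J_{m,n-1}^{\,sr} .
  \end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:det}. We call $\nu$ the \emph{order} of
$\J_{nm}^{rs}$. To treat even and odd sites together, put
$D_k^{rs} = \J^{rs}_{\ce{k/2},\fl{k/2}}$ and
\[
  E_k = \begin{cases} D_k^{10}, & k \text{ even}, \\ D_k^{01}, & k \text{ odd}, \end{cases}
  \qquad
  T_k = \begin{cases} D_k^{1,-1}, & k \text{ even}, \\ D_k^{-1,1}, & k \text{ odd}. \end{cases}
\]
For data in $\mathcal{W}_N$, all of these are positive when $0 \le k \le N-1$.

\begin{theorem}
  \label{thm:recovery}
  The reduced configuration corresponding to $(F,G) \in \mathcal{W}_N$ is given by
  \begin{gather}
    \label{eq:r1}
    q_N = \J_{11}^{00} + b_\infty \alpha_0, \qquad w_N = \frac{1}{\alpha_0}, \\
    \label{eq:r2}
    q_{N+1-k} = \frac{D_k^{00}}{D_{k-2}^{11}}, \qquad
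    w_{N+1-k} = \frac{D_{k-2}^{11} \, E_{k-1}}{E_{k-2} \, E_k}
    \qquad (2 \le k \le N-1), \\
    \label{eq:r3}
    c = \frac{T_{N-1}}{E_{N-2}} .
  \end{gather}
\end{theorem}

\begin{proof}
  The formulas \eqref{eq:r1} restate \eqref{eq:last}. We prove the rest by
  induction on $N$. For $N=2$ there is only the claim $c = a_1/\lambda_1$, which
  follows from \eqref{eq:N2}. Let $N \ge 3$. Applying \eqref{eq:last} to
  $(\wh F,\wh G)$, and using \eqref{eq:strip1}, \eqref{eq:strip2} and
  \eqref{eq:theta}, we find
  \[
    q_{N-1} = \int \wh G \, \theta \, d\beta = \int F \, d\beta = \J_{11}^{00}, \qquad
    \frac{1}{w_{N-1}} = \int \theta \, d\beta = \frac{\J_{11}^{10}}{\alpha_0} = \frac{E_2}{E_1}.
  \]
  This is \eqref{eq:r2} for $k=2$, since $D_0^{11} = E_0 = 1$.

  Apart from the factor $\wh b_\infty \kappa^\nu$, the law \eqref{eq:law} turns
  $D_k^{rs}$, $E_k$, $T_k$ into $\wh D_{k-1}^{sr}$, $\wh E_{k-1}$, $\wh T_{k-1}$. The
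  orders are as follows:
  \[
    \begin{array}{c|ccc}
      & D_k^{00} \text{ and } D_{k-2}^{11} & E_k & T_k \\ \hline
      \nu & 2\ce{k/2} - \fl{k/2} - 1 & \ce{k/2} & \fl{k/2}
    \end{array}
  \]
  Thus every factor in \eqref{eq:r2} with $k \ge 3$, and in \eqref{eq:r3}, has
  positive order, so Lemma~\ref{lem:law} applies. In each of the three quotients,
  the numerator and denominator have equally many factors and the same total
  order, namely
  \[
    2\ce{k/2} - \fl{k/2} - 1, \qquad 2\ce{k/2} - 1, \qquad \fl{(N-1)/2},
  \]
  respectively. So $\wh b_\infty$ and $\kappa$ cancel, and each quotient equals its
  hatted counterpart with $(N,k)$ replaced by $(N-1,k-1)$. By the induction
  hypothesis, these are $q_{N+1-k}$, $w_{N+1-k}$ and~$c$.
\end{proof}

\subsection{The spectral map}

\begin{definition}
  Let $\mathcal{P}$ be the set of configurations \eqref{eq:mn} with
  $x_1 < \dots < x_{2K}$ and positive weights. Let $\mathcal{R}$ be the set of tuples
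  $(\lambda_i; \mu_j; a_i; b_j; b_\infty, b_\infty^*)$ of positive numbers with
  $\lambda_1 < \dots < \lambda_K$ and $\mu_1 < \dots < \mu_{K-1}$. The
  \emph{spectral map} $\mathcal{S}$ sends a configuration to its data \eqref{eq:data}.
\end{definition}

\begin{theorem}[Lundmark and Szmigielski]
  \label{thm:main}
  Let $K \ge 2$. For a configuration in $\mathcal{P}$, the Weyl functions have the
  form \eqref{eq:data}, and the two spectra are simple and equal to
  $\{0, \lambda_1, \dots, \lambda_K\}$ and $\{0, \mu_1, \dots, \mu_{K-1}\}$. The map
  $\mathcal{S}$ is a bijection from $\mathcal{P}$ onto $\mathcal{R}$. In the
  variables \eqref{eq:qw}, and with $j' = K+1-j$, its inverse is given by
  \begin{align}
    \label{eq:m1}
    q_{2K} &= \J_{11}^{00} + b_\infty \alpha_0, &
    w_{2K} &= \frac{1}{\alpha_0}, \\
    \label{eq:m2}
    q_{2j'} &= \frac{\J_{j,j-1}^{00}}{\J_{j-1,j-2}^{11}}, &
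    w_{2j'} &= \frac{\J_{j-1,j-2}^{11} \, \J_{j-1,j-1}^{10}}{\J_{j-1,j-2}^{01} \, \J_{j,j-1}^{01}}
    && (2 \le j \le K), \\
    \label{eq:m3}
    q_{2j'-1} &= \frac{\J_{jj}^{00}}{\J_{j-1,j-1}^{11}}, &
    w_{2j'-1} &= \frac{\J_{j-1,j-1}^{11} \, \J_{j,j-1}^{01}}{\J_{j-1,j-1}^{10} \, \J_{jj}^{10}}
    && (1 \le j \le K-1),
  \end{align}
  and, with $L = \prod \lambda_i$ and $M = \prod \mu_j$,
  \begin{equation}
    \label{eq:m4}
    q_1 = \frac{\J_{K,K-1}^{00}}{\J_{K-1,K-2}^{11} + \frac{2 b_\infty^* L}{M} \J_{K-1,K-1}^{10}},
    \qquad
    w_1 = \frac{M \J_{K-1,K-2}^{11}}{L \, \J_{K-1,K-1}^{10}} + 2 b_\infty^* .
  \end{equation}
\end{theorem}

\begin{proof}
  The statements about the Weyl functions and the spectra follow from
  Theorem~\ref{thm:forward}, \eqref{eq:S-AB} and \eqref{eq:WF}. We have
  $\mathcal{R} = \mathcal{W}_{2K} \times \R_+$, the last coordinate being
  $b_\infty^*$. By Theorem~\ref{thm:reduced}, the points of $\mathcal{W}_{2K}$
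  correspond bijectively to reduced configurations. The points of $\mathcal{P}$
  with a given reduced configuration are obtained by choosing $w_1 > c/q_2$ and
  putting $q_1 = c/w_1$. By \eqref{eq:bstar}, these choices correspond bijectively
  to the values $b_\infty^* > 0$. Hence $\mathcal{S}$ is a bijection onto $\mathcal{R}$.

  The formulas \eqref{eq:m1}--\eqref{eq:m3} are \eqref{eq:r1} and \eqref{eq:r2}
  with $k = 2j-1$ and $k=2j$. The sum $T_{2K-1} = \J_{K,K-1}^{-1,1}$ has just one
  term, so \eqref{eq:r3} and \eqref{eq:m2} give
  \[
    c = \frac{M \J_{K,K-1}^{00}}{L \, \J_{K-1,K-1}^{10}}, \qquad
    q_2 = \frac{\J_{K,K-1}^{00}}{\J_{K-1,K-2}^{11}}.
  \]
  Inserting this into $w_1 = c/q_2 + 2 b_\infty^*$ and $q_1 = c/w_1$ gives
  \eqref{eq:m4}.
\end{proof}

\begin{remark}
  In \cite[Corollary~4.5]{LS} the odd-numbered peakons are also expressed through
  the adjoint Weyl functions. To obtain that version, apply \eqref{eq:m1} and
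  \eqref{eq:m2} to the mirror image. By Proposition~\ref{prop:mirror}, the
  expressions for $q_{2j'}$ and $w_{2j'}$ ($1 \le j \le K$), evaluated with the data
  of $W^*$ and $\tw W^*$, equal $\frac12 e^{-2x_{2j-1}}$ and $2 m_{2j-1} e^{x_{2j-1}}$.
\end{remark}

\begin{example}
  \label{ex:K2}
  Take $K=2$, $q_k = k$ and $w_k = 1$. Then $b_\infty^* = \frac14$, and the pairs
  $(F_N,G_N)$ for $N = 2, 3, 4$ are
  \[
    \Bigl( \frac{1}{z+1}, \ 2 \Bigr), \qquad
    \Bigl( \frac{1}{z+\frac12}, \ 1 + \frac{3}{z+1} \Bigr), \qquad
    \Bigl( \frac{z+4}{z^2+5z+1}, \ 1 + \frac{5/2}{z+\frac12} \Bigr).
  \]
  For the last pair, $L=1$, $M=\frac12$, $\J_{11}^{00} = 3$, $\J_{21}^{00} = 2$, and
  $b_\infty = \alpha_0 = \J_{10}^{11} = \J_{11}^{10} = \J_{21}^{01} = 1$. The formulas
  \eqref{eq:m1}--\eqref{eq:m4} return $q_k = k$ and $w_k = 1$.
\end{example}

\subsection{The case $K=1$}
\label{sec:K1}

Here only \eqref{eq:bstar} changes. By \eqref{eq:N2} we have $b_\infty = w_2 q_2$,
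so reflection gives $b_\infty^* = w_1/2$. Since
$c/q_2 = 1/(\lambda_1 b_\infty)$, the condition $w_1 > c/q_2$ becomes
$2 \lambda_1 b_\infty b_\infty^* > 1$. Thus $\mathcal{S}$ is a bijection onto the
part of $\mathcal{R}$ where this inequality holds, in agreement with \cite{LS}.

\section{Concluding remarks}

Although neither spectral problem is selfadjoint, each peakon acts on one of them
exactly as a point mass acts on an ordinary string. Its effect on the other
problem leaves the spectrum unchanged and is controlled by \eqref{eq:bilinear}.
The interlacing assumption guarantees that these two roles alternate.
Theorems~\ref{thm:reduced} and~\ref{thm:recovery} also cover an odd number of
peakons, a case for which Shuaib and Lundmark \cite{SL} derived solution formulas
by taking limits in the even case. We have not revisited the results of \cite{LS}
that lie outside the main theorem, such as the Hermite--Pad\'e characterization
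of the partial transition matrices and the expressions for the constants of motion.

\appendix

\section{A determinant identity}
\label{app:det}

For a positive measure $\gamma = \sum \gamma_i \delta_{\xi_i}$ with finitely many
atoms in $\R_+$, and a tuple $t$ of nonnegative numbers, let
\[
  H_n^r(\gamma; t) = \sum_{|I|=n} \Delta(\xi_I)^2
  \prod_{i \in I} \frac{\xi_i^r \gamma_i}{\prod_j (\xi_i + t_j)},
  \qquad
  \Lambda_\gamma(\sigma,\tau) = \int \frac{\xi \, d\gamma(\xi)}{(\xi+\sigma)(\xi+\tau)} .
\]
Cauchy's determinant formula reads
$\det \bigl( 1/(\xi_i + \sigma_j) \bigr) = \Delta(\xi) \Delta(\sigma) / \prod_{i,j} (\xi_i + \sigma_j)$.
Together with the Cauchy--Binet formula, it shows that for a $2n$-tuple
$t = (\sigma_1, \dots, \sigma_n, \tau_1, \dots, \tau_n)$ we have
\begin{equation}
  \label{eq:CB}
  \det \bigl( \Lambda_\gamma(\sigma_i,\tau_j) \bigr)_{i,j=1}^n
  = \Delta(\sigma) \Delta(\tau) \, H_n^1(\gamma; t).
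\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
  The hypotheses force $n \ge 1$. By \eqref{eq:strip1}, the function
  $zF = z\wh G/(1 + wz\wh G)$ is a M\"obius transform of $z \wh G$, and so
  \[
    \sigma F(\sigma) - \tau F(\tau)
    = \theta(\sigma) \theta(\tau) \bigl( \sigma \wh G(\sigma) - \tau \wh G(\tau) \bigr).
  \]
  Division by $\sigma - \tau$ gives an identity between Loewner kernels,
  \begin{equation}
    \label{eq:loewner}
    \Lambda_\alpha(\sigma,\tau)
    = \theta(\sigma) \theta(\tau) \bigl( \wh b_\infty + \Lambda_{\wh\beta}(\sigma,\tau) \bigr).
  \end{equation}
  The last factor is the limit of $\Lambda_\gamma$ for
  $\gamma = \wh\beta + \wh b_\infty X \delta_X$ as $X \to \infty$. In a term of
  $H_n^1(\gamma;t)$ which contains the atom $X$ and $n-1$ other atoms $\xi_i$, the
  factors involving $X$ are
  \[
    \frac{\wh b_\infty X^2 \prod_i (X - \xi_i)^2}{\prod_{j=1}^{2n} (X + t_j)} \longrightarrow \wh b_\infty .
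  \]
  Taking $n \times n$ determinants in \eqref{eq:loewner} and using \eqref{eq:CB} on
  both sides, we therefore obtain
  \begin{equation}
    \label{eq:master}
    H_n^1(\alpha; t) = \Bigl( H_n^1(\wh\beta; t) + \wh b_\infty H_{n-1}^1(\wh\beta; t) \Bigr)
    \prod_{j=1}^{2n} \theta(t_j).
  \end{equation}
  This holds when the $t_j$ are distinct, and by continuity for all
  $t \in [0,\infty)^{2n}$.

  Now let $|J| = m$, and let $t$ consist of the $m$ numbers $\mu_J$, then $1-r$
  zeros, and then $\nu$ copies of a number $Y$. This makes $2n$ entries in all. Each
  zero lowers the upper index of $H$ by one, and $\theta(0) = 1$. As $Y \to \infty$,
  we have $\theta(Y) \sim \kappa/Y$, and for every $p \ge 0$ and every $\gamma$,
  \[
    Y^{p\nu} H_p^1(\gamma;t) \longrightarrow H_p^r(\gamma;\mu_J).
  \]
  Multiply \eqref{eq:master} by $Y^{n\nu}$ and let $Y \to \infty$. The first term on
  the right is $O(Y^{-\nu})$ and disappears, since $\nu \ge 1$. This leaves
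  \[
    H_n^r(\alpha; \mu_J) = \wh b_\infty \, \kappa^\nu \, H_{n-1}^r(\wh\beta; \mu_J)
    \prod_{j \in J} \theta(\mu_j).
  \]
  Finally, multiply by $\Delta(\mu_J)^2 \prod_{j \in J} \mu_j^s b_j$ and sum over $J$.
  The left-hand side becomes $\J_{nm}^{rs}$. By \eqref{eq:strip2}, the measure
  $\wh\alpha$ has the weight $\theta(\mu_j) b_j$ at $\mu_j$, so the right-hand side
  becomes $\wh b_\infty \kappa^\nu \wh\J_{m,n-1}^{\,sr}$.
\end{proof}

\section{Guide to notation}
\label{app:notation}

\begin{center}
  \begin{tabular}{l|l}
    Transition matrices $S$, $\tw S$; spectral data & \eqref{eq:S}, \eqref{eq:data} \\
    $q_k$, $w_k$, $\ell_k = q_k - q_{k-1}$, $z = -\lambda$ & \eqref{eq:qw} \\
    Polynomials $U_k$, $A_k$, $B_k$, $\tw U_k$, $\tw A_k$, $\tw B_k$ & \eqref{eq:rec} \\
    $c = w_1 q_1$; reduced configurations $\mathcal{C}_N$ & \eqref{eq:base} \\
    $F_N$, $G_N$; $\Sigma_p$, $\Sigma_p^+$, $\mathcal{W}_N$; $\alpha$, $\beta$ & \eqref{eq:WF} and below \\
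    $\theta$; data with the last peakon removed (hats) & \eqref{eq:theta}, \eqref{eq:strip1}, \eqref{eq:strip2} \\
    $\J_{nm}^{rs}$; $\kappa$, $\nu$; $D_k^{rs}$, $E_k$, $T_k$ & \eqref{eq:J} and below
  \end{tabular}
\end{center}

\end{document}
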